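\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Ent}{\mathbf{Ent}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hol}{\mathcal{H}}
\DeclareMathOperator{\tr}{Tr}

\title{Superconvergence in Wiener chaoses of unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herry, Malicet and Poly proved that, on a Wiener chaos of fixed degree, normal convergence implies \emph{superconvergence}: the densities converge uniformly, together with all their derivatives. They asked what happens when the degree tends to infinity.

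We show that the regularization itself is insensitive to the degree. A unit-variance element of any Wiener chaos with $\E F^4-3\le 10^{-4}(q+2)^{-2}$ has a $\mathscr C^q$ density. For homogeneous polynomials of complex Gaussian variables we obtain full superconvergence, with no restriction on the degrees, as soon as the moments converge. For complex multilinear forms convergence in law suffices, and we give Fourier bounds and rates of optimal order, with absolute constants. For real multilinear forms it suffices that the fourth cumulant be $o(1/\text{degree})$. On general real chaoses of unbounded degree, by contrast, convergence in law does not even imply convergence in entropy. Applications include traces of high powers of Ginibre matrices and multidimensional permanents.

The method is complex-analytic. Berndtsson's positivity theorems turn a variance bound on the Malliavin derivative into negative moments, and a dimension-free comparison inequality carries these from complex to real Gaussian variables.
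\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary of the results}
Normal approximation on Wiener chaoses is governed by the fourth moment, and the classical bounds do not see the degree. If $F$ has unit variance and lies in the $m$-th chaos $\W_m$, its total variation distance to $\mathcal N(0,1)$ is at most $C(\E F^4-3)^{1/2}$, with $C$ absolute \cite{NP09}. The situation is different for densities. Herry, Malicet and Poly \cite{HMP} discovered that, for fixed $m$, normal convergence forces the densities to become smooth and to converge with all their derivatives. Their proof is an induction on $m$, and both their thresholds and their constants depend on $m$ in an unspecified way. They raise the case of degrees tending to infinity as an open problem. This article addresses that problem.

We write $\mathscr C^q$ for the space of functions with bounded continuous derivatives up to order $q$. A sequence of densities \emph{superconverges} to $\varphi$ if, for every $q$, it eventually lies in $\mathscr C^q$ and converges to $\varphi$ there. For a real variable of unit variance we set $\kappa(F)=\E F^4-3$. Our first result removes the degree from the regularization threshold.

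\begin{theorem}\label{th:real}
Let $q\ge0$ and $m\ge1$ be integers, and let $F\in\W_m$ have unit variance and density $f$. Then
\[
\kappa(F)\le 10^{-4}(q+2)^{-2}\quad\Longrightarrow\quad\big[\,f\in\mathscr C^q\ \text{ and }\ \|f\|_{\mathscr C^q}\le C_{m,q}\,\big].
\]
\end{theorem}

Thus $\kappa(F_n)\to0$ makes the densities arbitrarily smooth, however fast the degrees grow. On holomorphic chaoses the degree disappears from the constants as well. Let $Z_1,Z_2,\dots$ be independent standard complex Gaussian variables, with density $\varphi_\C(z)=\pi^{-1}e^{-|z|^2}$. Let $\Hol_m$ be the space of homogeneous polynomials of degree $m$ in finitely many $Z_j$. The real and imaginary parts of such a polynomial belong to $\W_m$. For $F\in\Hol_m$ with $\E|F|^2=1$ we set $\kappa(F)=\E|F|^4-2$. We call $F$ \emph{partially linear} if $F=\sum_{j\in J}Z_j\Psi_j$, where the $\Psi_j$ do not involve the variables indexed by $J$.

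\begin{theorem}\label{th:holo}
Let $F_n\in\Hol_{m_n}$, with arbitrary degrees $m_n\ge1$. Assume one of the following:
\begin{enumerate}
\item[(a)] $(F_n)$ is bounded in $L^p$ for every $p<\infty$;
\item[(b)] every $F_n$ is partially linear.
\end{enumerate}
Then $F_n$ converges in law to $Z_1$ if and only if the densities superconverge to $\varphi_\C$.
\end{theorem}

When the degree is bounded, (a) follows from convergence in law by hypercontractivity. As in \cite{HMP}, the heart of the matter is a bound on the negative moments of the Malliavin derivative. Write $\Gamma[F,F]=\|\mathsf DF\|^2$, and let $\mathsf J_m$ be the projection on $\W_m$. For $F\in\Hol_m$ put
\[
S(F)=\frac1m\sum_j|\partial_jF|^2=\frac1m\,\Gamma\big[\sqrt2\,\mathrm{Re}\,F,\sqrt2\,\mathrm{Re}\,F\big].
\]

\begin{theorem}\label{th:negative}
\begin{enumerate}
\item[(i)] Let $0<\kappa\le1/16$, and let $F\in\Hol_m$ satisfy $\E|F|^2=1$ and $\kappa(F)\le\kappa$. Then, whatever $m$,
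\[
\Prob[S(F)<\varepsilon]\le(2\varepsilon)^{1/(4\sqrt\kappa)}\quad(\varepsilon>0),\qquad
\E\,S(F)^{-q}\le2^{q+1}\quad\Big(0<q\le\frac1{8\sqrt\kappa}\Big).
\]
\item[(ii)] Let $q\ge1$ be an integer and $F\in\W_0\oplus\dots\oplus\W_m$. If $\mathsf J_mF$ has unit variance and $\kappa(\mathsf J_mF)\le(25q)^{-2}$, then $\E\,\Gamma[F,F]^{-q}\le C_{m,q}$.
\end{enumerate}
\end{theorem}

Part (ii) assumes nothing on the lower chaoses. It contains the scalar negative moment theorems of \cite{HMP}, which are not used in its proof. Finally, the main theorem of \cite{HMP} does not extend verbatim to unbounded degrees.

\begin{theorem}\label{th:counter}
There are $F_n\in\W_{m_n}$ converging in law to $\mathcal N(0,1)$ such that the suprema of the densities, and the relative entropies with respect to $\mathcal N(0,1)$, tend to infinity.
\end{theorem}

One case is left open. We do not know whether $\kappa(F_n)\to0$ implies superconvergence on \emph{general real} chaoses of unbounded degree, that is, whether $C_{m,q}$ in Theorem~\ref{th:real} can be taken independent of $m$. The construction behind Theorem~\ref{th:counter} does not control any moment.

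\subsection{Compendium of related results}

\subsubsection{Densities on a fixed chaos}
The Fourth Moment Theorem is due to Nualart and Peccati \cite{NuP}. The following works strengthen its mode of convergence.
\begin{itemize}
\item[\cite{NP09,NPS}] Nourdin and Peccati obtain total variation. Nourdin, Peccati and Swan obtain relative entropy.
\item[\cite{HLN}] Hu, Lu and Nualart obtain convergence of the derivatives of the densities, assuming negative moments for the Malliavin derivative.
\item[\cite{HMP}] Herry, Malicet and Poly show that this assumption is automatic. This is the closest earlier work.
\item[\cite{ENP,CCL}] Ebina, Nourdin and Peccati, and Chen, Chen and Liu, determine optimal rates for the densities, again in fixed degree.
\end{itemize}

\subsubsection{Polynomials of large degree}
The inequality of Carbery and Wright \cite{CW} gives small ball exponent $1/m$ in degree $m$, which degenerates as $m\to\infty$. Much better bounds are known for particular polynomials. Koehler and Leung \cite{KL} bound the density of the Gaussian permanent, and Pant \cite{Pa} and Zhao \cite{Zh} treat hafnians. These arguments use the row and column structure of the polynomial. Ours use only homogeneity and moments, but concern the regime of small $\kappa$.

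\subsubsection{Ideas borrowed from other fields}
Our analytic inputs are two theorems of Berndtsson \cite{B98,B06,B09}, recalled in Section~\ref{s:prel}. The first gives a complex counterpart of the B-inequality of \cite{CFM}. Deducing small ball estimates from such a concavity property is an idea of convex geometry \cite{LO,KV}, and Paouris and Valettas \cite{PV} showed that for convex functions the variance alone suffices. Theorem~\ref{th:transfer} below is a dimension-free, quantitative form of two facts from singularity theory. Complex integrability exponents are semicontinuous \cite{DK}, and real exponents dominate complex ones \cite{Sa}. Integrating one variable at a time within a stable class of functions is inspired by Phong and Sturm \cite{PS}. The telescoping in Lemma~\ref{l:hybrid} is adapted from the proof by O'Donnell and Venkateswaran \cite{OV} of Gao's quantum union bound \cite{Gao}.

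\subsection{Detailed review of the results}

\subsubsection{From complex to real variables}
The \emph{leading form} $\widehat\Psi$ of a polynomial map $\Psi$ of degree $r$ is its homogeneous part of degree $r$. Throughout, $X$ and $Z$ are standard Gaussian vectors of $\R^n$ and $\C^n$, and $|\cdot|$ is the Euclidean norm.

\begin{theorem}\label{th:transfer}
Let $r,p\ge1$ be integers and $0<q<p$. For all $n,d$ and every polynomial map $\Psi\colon\C^n\to\C^d$ of degree $r$,
\[
\E|\Psi(X)|^{-q}\le C_{r,p,q}\,\big(\E|\widehat\Psi(Z)|^{-2p}\big)^{q/(2p)}.
\]
\end{theorem}

The point is that the admissible exponents do not depend on $r$.

\subsubsection{A local limit theorem under the fourth moment condition}
\begin{corollary}\label{c:llt}
Let $F_n\in\Hol_{m_n}$, with arbitrary degrees, satisfy $\E|F_n|^2=1$ and $\kappa(F_n)\to0$. Then the densities converge uniformly to $\varphi_\C$.
\end{corollary}

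\subsubsection{Multilinear forms}
A \emph{multilinear form of degree $m$} is $F=T(G_1,\dots,G_m)$, where the $G_k$ are independent standard Gaussian vectors over $\R$ or $\C$, and $T$ is multilinear over the same field. We normalize characteristic functions by $\phi(t)=\E e^{itF}$ in the real case and by $\phi(t)=\E e^{tF-\overline{tF}}$, $t\in\C$, in the complex case.

\begin{theorem}\label{th:multi}
Let $F$ be a multilinear form of degree $m\ge2$, with $\E|F|^2=1$ and $\kappa=\kappa(F)$. Then
\[
0\le\phi(t)\le
\begin{cases}
(1+32\kappa|t|^2)^{-1/(64\kappa)}&\text{in the complex case},\\
(1+2m\kappa t^2)^{-1/(8m\kappa)}&\text{in the real case}.
\end{cases}
\]
Moreover, for every $q$ there are $c_q,C_q>0$, depending on $q$ only, with the following property. If $\kappa\le c_q$ in the complex case, or $m\kappa\le c_q$ in the real case, then the density of $F$ is within $C_q\kappa$ of the standard Gaussian density in $\mathscr C^q$.
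\end{theorem}

The complex statement is optimal up to constants. Indeed $F=N^{-1/2}\sum_{j\le N}Z_{2j-1}Z_{2j}$ has $\kappa=2/N$ and $\phi(t)=(1+|t|^2/N)^{-N}$. We do not claim that the dependence on $\kappa$ in Theorems~\ref{th:real} and~\ref{th:negative} is optimal.

\subsection{Scheme of the proofs}

\subsubsection*{Concavity replaces induction}
The gradient of $F\in\Hol_m$ is a homogeneous holomorphic map. As a consequence, $u\mapsto\log\Prob[S(F)<e^u]$ is concave. By Chebyshev's inequality this function climbs by $\log3$ over an interval of length $O(\sqrt\kappa)$. Concavity propagates that slope to $u=-\infty$, and the degree never enters (Section~\ref{s:holo}).

\subsubsection*{Leaving the real space}
Partial integrals of $|P|^{-2p}$ over complex variables are quotients of log-subharmonic functions of the remaining variable. This lets us replace real variables by complex ones, one at a time, in bounded dimension. Restricting to a random sphere removes the dimension (Section~\ref{s:real}).

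\subsubsection*{Coupling by contractions}
For a multilinear map $\Psi$, the Gaussian measure tilted by $e^{-\beta|\Psi|^2}$ is obtained by shrinking the blocks one after another. A telescoping argument bounds the total effect by the variance of $|\Psi|^2$ (Section~\ref{s:multi}).

\section{Applications}

\subsection{High powers of Ginibre matrices}
Traces of fixed powers of a complex Ginibre matrix are asymptotically Gaussian \cite{RS}. We obtain superconvergence for powers up to the square root of the size.

\begin{corollary}
Let $A_N$ be an $N\times N$ matrix with independent standard complex Gaussian entries, and let $1\le k=k_N=o(\sqrt N)$. The densities of $F_N=(kN^k)^{-1/2}\tr A_N^k$ superconverge to $\varphi_\C$.
\end{corollary}

\begin{proof}
Let $\tau\in\mathfrak S_{pk}$ consist of $p$ cycles of length $k$, and let $\#$ count cycles. Wick's formula gives
\[
\E|\tr A_N^k|^{2p}=\sum_{\pi\in\mathfrak S_{pk}}N^{\#(\pi^{-1}\tau\pi\tau^{-1})}.
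\]
The map $\pi\mapsto\pi^{-1}\tau\pi\tau^{-1}$ is $k^pp!$-to-one onto its image, which contains the identity. Since $\sum_{\rho\in\mathfrak S_{pk}}N^{\#\rho}=\prod_{j<pk}(N+j)$, we get
\[
p!\le\E|F_N|^{2p}\le p!\,e^{p^2k^2/(2N)}.
\]
The law of $F_N\in\Hol_k$ is rotation invariant, so all its moments converge to those of $Z_1$. Apply Theorem~\ref{th:holo}(a).
\end{proof}

\subsection{Multidimensional permanents and determinants}
Let $A$ be a $d$-dimensional array of side $n$, with independent standard Gaussian entries. Given arbitrary weights $c(\sigma)$ of modulus one, real if $A$ is real, set
\[
F_n=(n!)^{-(d-1)/2}\sum_{\sigma=(\sigma_2,\dots,\sigma_d)\in\mathfrak S_n^{d-1}}c(\sigma)\prod_{i=1}^nA_{i,\sigma_2(i),\dots,\sigma_d(i)}.
\]
This covers the multidimensional permanent and Cayley's first hyperdeterminant.

\begin{corollary}
Let $d\ge3$ in the complex case and $d\ge4$ in the real case. For every $q$, the density of $F_n$ is within $O(n^{2-d})$ of the Gaussian density in $\mathscr C^q$, uniformly in the weights.
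\end{corollary}

\begin{proof}
$F_n$ is multilinear in the $n$ slices of $A$ and has unit variance. By Wick's formula its fourth moment is largest for $c\equiv1$. In that formula each slice chooses a pairing of the four factors. In each direction, the four permutations must then send the set of slices with a given pairing onto a common set. Counting gives
\[
\E|F_n|^4\le\sum_{a=0}^n\binom na^{2-d}\quad\text{(complex)},\qquad
\E F_n^4\le\sum_{a+b+c=n}\binom n{a,b,c}^{2-d}\quad\text{(real)}.
\]
Now $\sum_{0<a<n}\binom na^{-1}\le4/n$ and $\sum_{b=0}^N\binom Nb^{-1}\le3$, and every coefficient different from $1$ is at least $n$. Hence $\kappa(F_n)\le16\,n^{2-d}$ in both cases. Apply Theorem~\ref{th:multi}.
\end{proof}

\section{Prolegomena}\label{s:prel}

\subsection{Wiener chaoses}
We refer to \cite{NPbook} for the following facts. The Ornstein--Uhlenbeck generator $\mathsf L$ acts on $\W_m$ as $-m$, and $\mathsf L(F^2)=2F\mathsf LF+2\Gamma[F,F]$. On a finite sum of chaoses all $L^p$ norms are equivalent, the derivative $\mathsf D$ is bounded, and polynomials in finitely many variables are dense.

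The Hermite product $H_\alpha(X)$ and the monomial $Z^\alpha$ both have squared norm $\alpha!$, and each family is orthogonal. Therefore a real polynomial $F$ of degree $m$ satisfies
\begin{equation}\label{e:iso}
\E(\mathsf J_mF)^2=\E|\widehat F(Z)|^2.
\end{equation}

By Fourier inversion and dominated convergence, a sequence converging in law to a standard Gaussian superconverges as soon as
\begin{equation}\label{e:criterion}
\limsup_{n\to\infty}\ \sup_t|t|^q|\phi_n(t)|<\infty\qquad\text{for every }q.
\end{equation}
Conversely, superconvergence implies convergence in law by Scheff\'e's lemma.

\subsection{Two theorems of Berndtsson}

\begin{theorem}[\cite{B98}; {\cite[Thm.~1.2]{B06}}]\label{th:B1}
Let $D\subset\C\times\C^n$ be a pseudoconvex domain and $\psi$ a plurisubharmonic function on $D$. Assume that every slice $D_\zeta$ is connected and contains $0$, and that $D_\zeta$ and $\psi(\zeta,\cdot)$ are invariant under the rotations $z\mapsto e^{i\theta}z$. Then $\zeta\mapsto-\log\int_{D_\zeta}e^{-\psi(\zeta,z)}dz$ is subharmonic.
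\end{theorem}

The second theorem concerns a smooth proper holomorphic fibration with K\"ahler total space, carrying a semipositive Hermitian line bundle $L$. It states that the direct image of $L$ twisted by the relative canonical bundle is Nakano semipositive for the $L^2$ metric \cite[Thm.~1.2]{B09}. We need the product $(\mathbb P^1)^k\times\C\to\C$ with $L=\mathcal O(\ell,\dots,\ell)$.

\begin{theorem}\label{th:B2}
Let $\ell\ge2$ be an integer. Let $\psi(z,w)$ be plurisubharmonic on $\C^k\times\C$, and assume that $\psi-\ell\sum_j\log(1+|z_j|^2)$ extends smoothly to $(\mathbb P^1)^k\times\C$. Let $T(w)$ be the Gram matrix, in $L^2(e^{-\psi(\cdot,w)}dz)$, of the monomials of degree at most $\ell-2$ in each variable. Then the logarithm of every principal minor of $T(w)^{-1}$ is subharmonic in $w$.
\end{theorem}

Indeed, the dual bundle has seminegative curvature, hence so do its subbundles and their determinants. The principal minors of $T^{-1}$ are squared norms of holomorphic frames of such determinants.

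\section{Holomorphic chaoses}\label{s:holo}

\subsection{Concavity and lower order terms}

\begin{proposition}\label{p:concave}
Let $\Psi\colon\C^n\to\C^d$ be a nonzero homogeneous polynomial map of degree $r\ge1$.
\begin{enumerate}
\item[(i)] The function $u\mapsto\log\Prob[|\Psi(Z)|^2<e^u]$ is concave on $\R$.
\item[(ii)] The function $u\mapsto\log\E\exp(-e^u|\Psi(Z)|^2)$ is concave on $\R$.
\item[(iii)] If $Q$ is a polynomial map of degree less than $r$, then for all $\varepsilon>0$
\[
\Prob[|(\Psi+Q)(Z)|<\varepsilon]\le\Prob[|\Psi(Z)|<\varepsilon].
\]
\end{enumerate}
\end{proposition}

\begin{proof}
A subharmonic function of $\zeta$ that depends only on $u=\mathrm{Re}\,\zeta$ is convex in $u$. For (i), apply Theorem~\ref{th:B1} with $D=\{|e^{-\zeta/2}\Psi(z)|<1\}$ and $\psi=|z|^2$. For (ii), take $D=\C\times\C^n$ and $\psi=|z|^2+|e^{\zeta/2}\Psi(z)|^2$. These domains, and the next one, are defined by bounding norms of holomorphic maps, so they are pseudoconvex. Their slices are balanced by homogeneity.

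For (iii) we argue in the spirit of \cite{BL}. Let $\widetilde\Psi(w,z)=w^r(\Psi+Q)(z/w)$, a homogeneous polynomial map on $\C^{1+n}$. The probability $\Prob[|\widetilde\Psi(w,Z)|<\varepsilon]$ depends only on $|w|^2$; call it $h(|w|^2)$. The function $h$ is continuous, because $|\widetilde\Psi(w,Z)|^2$ is a nonconstant polynomial in Gaussian variables and has no atoms. Also $h(0)>0$. We must show that $h(1)\le h(0)$.

Apply Theorem~\ref{th:B1} in the variables $(w,z)$, with $D=\{|e^{-\zeta/2}w|<1,\ |\widetilde\Psi(w,z)|<\varepsilon\}$ and $\psi=|z|^2$. It shows that $G(\rho)=\int_0^\rho h(s)\,ds$ is log-concave as a function of $\log\rho$. So $\rho h(\rho)/G(\rho)$ is nonincreasing. It tends to $1$ as $\rho\to0$, whence $\rho G'(\rho)\le G(\rho)$. Thus $G(\rho)/\rho$ is nonincreasing, and $h(1)\le G(1)\le h(0)$.
\end{proof}

\subsection{Negative moments}
Fix $F\in\Hol_m$ with $\E|F|^2=1$, and write $S=S(F)$. With $\partial_j$ the Wirtinger derivative, define
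\[
\mathsf Y=\frac1m\sum_j\overline{\partial_jF}\,\partial_j,\qquad\text{so that}\quad\mathsf YF=S,\quad\mathsf Y\overline F=0.
\]
For smooth $G$ whose derivatives have polynomial growth, $\E[\partial_jG]=\E[\overline{Z_j}G]$. Since $\overline{\partial_jF}$ is antiholomorphic, Euler's identity gives
\begin{equation}\label{e:ibp}
\E[\mathsf YG]=\E[\overline FG].
\end{equation}

The next lemma is the complex form of a standard Malliavin--Stein estimate.

\begin{lemma}\label{l:var}
We have $\E S=1$ and $\Var S\le\kappa(F)/2$.
\end{lemma}

\begin{proof}
Taking $G=F$ and $G=F^2\overline F$ in \eqref{e:ibp} gives $\E S=1$ and $\E|F|^4=2\E[S|F|^2]$. Hence the covariance of $S$ and $|F|^2$ is $\kappa(F)/2$. Write $|F|^2=1+\sum_{k=1}^{2m}U_k$ with $U_k\in\W_k$. From $\mathsf L|F|^2=2m(S-|F|^2)$ we get $S=1+\sum_k(1-\frac k{2m})U_k$. Since $0\le1-\frac k{2m}\le1$, the variance of $S$ is at most this covariance.
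\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:negative}(i)]
If $m=1$ then $S=1$, so let $m\ge2$. Put $\delta=\sqrt\kappa\le1/4$ and $H(s)=\Prob[S<s]$. Lemma~\ref{l:var} and Chebyshev's inequality give
\[
H(1-2\delta)\le\tfrac14,\qquad H(1+2\delta)\ge\tfrac34.
\]
By Proposition~\ref{p:concave}(i), applied to $\nabla F/\sqrt m$, the function $\log H(e^u)$ is concave. Its slope to the left of $\log(1-2\delta)$ is therefore at least
\[
\frac{\log3}{\log\frac{1+2\delta}{1-2\delta}}\ \ge\ a:=\frac1{4\delta}.
\]
The inequality holds because the denominator is convex in $\delta\in[0,1/4]$, with values $0$ and $\log3$ at the endpoints. As $1-2\delta\ge1/2$, we get $H(\varepsilon)\le(2\varepsilon)^a$ for $\varepsilon\le1/2$. This bound is trivial for larger $\varepsilon$. Finally, for $q\le a/2$,
\[
\E S^{-q}=q\int_0^\infty s^{-q-1}H(s)\,ds\le2^q\frac a{a-q}\le2^{q+1}.\qedhere
\]
\end{proof}

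\subsection{Integration by parts, uniformly in the degree}
Let $\nabla^kF$ be the tensor of holomorphic derivatives of order $k$.

\begin{lemma}\label{l:deriv}
For $k\ge1$ and $p\ge2$, we have $\big\|\,|\nabla^kF|\,\big\|_p\le\sqrt{e\,k!}\;m^{k/2}\|F\|_p$.
\end{lemma}

\begin{proof}
We may assume $k\le m$. Let $Z'$ be an independent copy of $Z$, and set $a^2=m/(m+1)$ and $b^2=1/(m+1)$. For each $\theta$, the variable $F(aZ+be^{i\theta}Z')$ has the law of $F$. Its $k$-th Fourier coefficient in $\theta$ is
\[
a^{m-k}b^k\,\nabla^kF(Z)[Z',\dots,Z']/k!,
\]
and so this coefficient has $L^p$ norm at most $\|F\|_p$. Given $Z$, the second moment of $\nabla^kF(Z)[Z',\dots,Z']$ is $k!\,|\nabla^kF(Z)|^2$. Conclude with Jensen's inequality and $a^{m-k}b^k=a^mm^{-k/2}\ge e^{-1/2}m^{-k/2}$.
\end{proof}

Set $S_k=\mathsf Y^kF=m^{-k}\nabla^kF[\overline{\nabla F},\dots,\overline{\nabla F}]$. Then $S_1=S$ and
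\begin{equation}\label{e:Sk}
|S_k|\le m^{-k/2}|\nabla^kF|\,S^{k/2}.
\end{equation}
Define $\mathsf TG=\overline FG/S-\mathsf Y(G/S)$. For a smooth function $g$ on $\C$, bounded with its derivatives, we have $\mathsf Y(g(F))=S\,\partial g(F)$. Applying \eqref{e:ibp} to $g(F)G/S$ gives
\begin{equation}\label{e:T}
\E[\partial g(F)\,G]=\E[g(F)\,\mathsf TG].
\end{equation}
We use this when $G$ is a polynomial in $\overline F$, $1/S$ and the $S_k$, and $S$ has enough negative moments. To justify it, replace $S$ by $S+\eta$ in all denominators and let $\eta\to0$ by dominated convergence.

\begin{proposition}\label{p:fourier}
For every integer $q\ge1$ there are $p$ and $C$, depending on $q$ only, such that
\[
\sup_t|t|^q|\phi(t)|\le C\big(\E|F|^p+\E S^{-p}\big).
\]
\end{proposition}

\begin{proof}
We may assume that the right-hand side is finite. Iterating \eqref{e:T} with $g(z)=e^{tz-\overline{tz}}$ yields $|t|^q|\phi(t)|\le\E|\mathsf T^q1|$. The operator $\mathsf Y$ is a derivation with $\mathsf Y\overline F=0$ and $\mathsf YS_k=S_{k+1}$. So $\mathsf T^q1$ is a polynomial in $\overline F,1/S,S_2,\dots,S_{q+1}$ whose coefficients depend on $q$ only. By \eqref{e:Sk} and Lemma~\ref{l:deriv}, the moments of each $S_k$ are bounded by moments of $F$, with constants independent of $m$. Young's inequality concludes the proof.
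\end{proof}

\subsection{Proof of superconvergence}

\begin{proof}[Proof of Theorem~\ref{th:holo}]
Assume convergence in law. We check \eqref{e:criterion}.

In case (a) all moments converge. We may thus normalize $\E|F_n|^2=1$, and then $\kappa(F_n)\to0$. Theorem~\ref{th:negative}(i) and Proposition~\ref{p:fourier} give \eqref{e:criterion}.

In case (b), integrating the linear variables gives $\phi_n(t)=\E\exp(-|t|^2|\Psi_n(Z)|^2)$, with $\Psi_n$ homogeneous. By Proposition~\ref{p:concave}(ii), which is trivial for constant $\Psi_n$, the function $u\mapsto\log\phi_n(e^{u/2})$ is concave. It converges pointwise to $-e^u$. Given $q\ge1$, its slope between $\log q$ and $1+\log q$ tends to $-(e-1)q<-q$. Hence, for $n$ large, $\phi_n(t)\le(eq/|t|^2)^q$ whenever $|t|^2\ge eq$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:llt}]
We drop the index $n$. By rotation invariance, $\phi(t)=\chi(|t|^2)$ for some function $\chi$. Differentiating in $\bar t$ and using \eqref{e:ibp} gives $\chi'(|t|^2)=-\E[Se^{tF-\overline{tF}}]$. Hence $|\chi'+\chi|\le\E|S-1|\le\sqrt{\kappa(F)}$, and $F$ converges in law to $Z_1$.

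Next, \eqref{e:Sk} gives $|\mathsf T1|\le(|F|+|\nabla^2F|/m)/S$. This is bounded in $L^3$ for $n$ large, by Lemma~\ref{l:deriv} with $p=4$ and Theorem~\ref{th:negative}(i) with $q=12$. By \eqref{e:T} with $G=1$, the density $f$ lies in $W^{1,1}(\R^2)$ and $\int|\nabla f/f|^3f$ is bounded. So $f^{1/3}$ is bounded in $W^{1,3}(\R^2)$. By Morrey's inequality the densities are uniformly bounded and uniformly H\"older continuous. Weak convergence then implies uniform convergence.
\end{proof}

\section{Real chaoses}\label{s:real}

Let $\nu(dz)=\pi^{-1}(1+|z|^2)^{-2}dz$, a probability measure on $\C$. In Sections~\ref{ss:one}--\ref{ss:dim}, $p\ge1$ is an integer and $0<q<p$.

\subsection{One variable}\label{ss:one}

\begin{lemma}\label{l:one}
Let $u=u_1-u_2$, where $u_1,u_2$ are smooth subharmonic functions on $\C$, and $u_2(w)\le M\log|w|+O(1)$ at infinity. Then
\[
\|e^u\|_{L^q([-1,1])}\le C_{M,p,q}\,\|e^u\|_{L^{2p}(\nu)}.
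\]
\end{lemma}

\begin{proof}
The Riesz measure $\rho=\Delta u_2/(2\pi)$ has mass at most $M$. Let $E=\{x\in[-1,1]:e^{u(x)}>\lambda\}$, and suppose that its length $\eta$ is positive. By Jensen's formula, the mean of $u_2$ on the disc $B(x,\eta)$ exceeds $u_2(x)$ by at most
\[
b(x)=\int\log^+\frac\eta{|x-a|}\,\rho(da).
\]
Since $\int_\R b(x)\,dx\le2\eta M$, there is $x\in E$ with $b(x)\le2M$. The mean of $u_1$ on the same disc is at least $u_1(x)$. So the mean of $u$ on $B(x,\eta)$ is at least $\log\lambda-2M$. This disc lies in $B(0,3)$, where $\nu$ has density at least $1/(100\pi)$. By Jensen's inequality,
\[
\int e^{2pu}\,d\nu\ge\frac{\eta^2}{100}\,\lambda^{2p}e^{-4pM}.
\]
Thus $\eta\le10\,e^{2pM}\lambda^{-p}\|e^u\|_{L^{2p}(\nu)}^p$. We also have $\eta\le2$. Integrate against $q\lambda^{q-1}d\lambda$.
\end{proof}

\subsection{Bounded dimension}

\begin{proposition}\label{p:bounded}
If $P\colon\C^K\to\C^d$ is a polynomial map of degree at most $r$, then
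\[
\int_{[-1,1]^K}|P|^{-q}\,dx\le C_{K,r,p,q}\Big(\int_{\C^K}|P|^{-2p}\,d\nu^{\otimes K}\Big)^{q/(2p)}.
\]
\end{proposition}

\begin{proof}
Append to $P$, as new coordinates, all monomials of degree at most $r$ in each variable, multiplied by $\eta>0$. By monotone convergence it is enough to treat this enlarged map, with a constant independent of $\eta$. For $0\le k\le K$ and $y\in\C^{K-k}$, let
\[
J_k(y)=\Big(\int_{\C^k}|P(z,y)|^{-2p}\,\nu^{\otimes k}(dz)\Big)^{1/(2p)}.
\]
In particular $J_0=1/|P|$, and $J_K^q$ is the right-hand side of the claim, up to the constant.

Fix $k<K$ and $y'\in\R^{K-k-1}$. The ratio $|P(z,w,y')|^2/\prod_{j\le k}(1+|z_j|^2)^r$ extends to a smooth positive function on $(\mathbb P^1)^k\times\C$, which is $O((1+|w|^2)^r)$. So Theorem~\ref{th:B2} applies with $\ell=pr+2$ and
\[
\psi(z,w)=p\log|P(z,w,y')|^2+2\sum_{j\le k}\log(1+|z_j|^2)+k\log\pi.
\]
For $k=0$ its conclusion is just the subharmonicity of $\log|P|$.

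The matrix $T(w)$ has size $N=(pr+1)^k$. Its diagonal entry at the monomial $1$ is $J_k(w,y')^{2p}$. By Cramer's rule this entry equals a principal minor of $T^{-1}$ divided by $\det T^{-1}$. Hence $\log J_k(\cdot,y')=u_1-u_2$, with $u_1,u_2$ smooth and subharmonic and
\[
u_2=\frac1{2p}\log\det T^{-1}.
\]
We have $T(w)\ge c\,(1+|w|^2)^{-pr}I$ for some $c>0$. Therefore $u_2\le Nr\log|w|+O(1)$. The coefficient $Nr$ does not depend on $P$, $\eta$ or $y'$. Lemma~\ref{l:one} gives
\[
\int_{-1}^1J_k(x,y')^q\,dx\le C\,\|J_k(\cdot,y')\|_{L^{2p}(\nu)}^q=C\,J_{k+1}(y')^q.
\]
Integrate over $y'\in[-1,1]^{K-k-1}$, and iterate from $k=0$ to $k=K-1$.
\end{proof}

\subsection{Removing the dimension}\label{ss:dim}

\begin{proof}[Proof of Theorem~\ref{th:transfer}]
Let $K=8pr$, and let $X_0,\dots,X_K$ be independent copies of $X$. Put $\widetilde\Psi(w,z)=w^r\Psi(z/w)$. For $\xi\in\C^K$ set $s=\sum_j\xi_j^2$ and
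\[
P(\xi)=\widetilde\Psi\Big(1+s,\ (1-s)X_0+2\sum_{j=1}^K\xi_jX_j\Big).
\]
This is a random polynomial map of degree at most $2r$ in $\xi$. For real $\xi$ we have $(1-s)^2+4s=(1+s)^2$, so $P(\xi)$ has the law of $(1+s)^r\Psi(X)$. Proposition~\ref{p:bounded} and Jensen's inequality give
\begin{equation}\label{e:sphere}
\E|\Psi(X)|^{-q}\le C\,\E\int_{[-1,1]^K}|P|^{-q}\le C\Big(\int\E|P(\xi)|^{-2p}\,\nu^{\otimes K}(d\xi)\Big)^{q/(2p)},
\end{equation}
with constants depending only on $r,p,q$.

Now fix $\xi\in\C^K$. View each $\xi_j$ as a vector of $\R^2$, and let $\lambda(\xi)$ be the smallest eigenvalue of $\sum_j\xi_j\otimes\xi_j$. The coordinates of $\sum_j\xi_jX_j$ are independent planar Gaussian vectors with this covariance. So the sum has the law of $\sqrt{2\lambda}\,Z+Z'$, with $Z'$ independent of $Z$. Given $X_0$ and $Z'$, and when $\lambda>0$, $P(\xi)$ is a polynomial in $Z$ with leading form $(8\lambda)^{r/2}\widehat\Psi$. Proposition~\ref{p:concave}(iii) yields
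\[
\E|P(\xi)|^{-2p}\le(8\lambda(\xi))^{-pr}\,\E|\widehat\Psi(Z)|^{-2p}.
\]

It remains to see that $\lambda^{-pr}$ is $\nu^{\otimes K}$-integrable. Split the coordinates into $4pr$ pairs, and let $\lambda_i$ be the analogous eigenvalue for the $i$-th pair. Then $\lambda\ge\max_i\lambda_i$, so $\lambda^{-pr}\le\prod_i\lambda_i^{-1/4}$. For a pair $(a,b)$ forming an angle $\alpha$, the eigenvalue is at least the determinant divided by the trace. Hence
\[
\lambda_i^{-1/4}\le\big(|a|^{-1/2}+|b|^{-1/2}\big)\,|\sin\alpha|^{-1/2},
\]
which is $\nu^{\otimes2}$-integrable. Insert these bounds in \eqref{e:sphere}.
\end{proof}

\subsection{Proofs of the theorems on real chaoses}

\begin{proof}[Proof of Theorem~\ref{th:negative}(ii)]
The case $m=1$ is trivial, so let $m\ge2$. Suppose first that $F$ is a polynomial in finitely many variables, and that $G=\mathsf J_mF$ has unit variance and $\kappa(G)\le(24q)^{-2}$. By \eqref{e:iso}, $\widehat F(Z)\in\Hol_m$ satisfies $\E|\widehat F(Z)|^2=1$. The leading form of $G^2$ is $\widehat F^2$, so \eqref{e:iso} also gives
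\[
\E G^4\ge(\E G^2)^2+\E\big(\mathsf J_{2m}(G^2)\big)^2=1+\E|\widehat F(Z)|^4.
\]
In other words, $\kappa(\widehat F(Z))\le\kappa(G)$. Let $p=2q+1\le3q$. Part (i), with $\kappa=(24q)^{-2}$, gives $\E\,S(\widehat F)^{-p}\le2^{p+1}$. Now apply Theorem~\ref{th:transfer} to $\Psi=\nabla F/\sqrt m$, with exponents $2q<p$. We obtain $\E\,\Gamma[F,F]^{-q}\le C_{m,q}$.

A general $F$ as in the statement is an $L^2$ limit of such polynomials, because $(25q)^{-2}<(24q)^{-2}$. Along a subsequence the variables $\Gamma$ converge almost surely, and Fatou's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:real}]
Let $k=q+2$ and $\Gamma=\Gamma[F,F]$. Theorem~\ref{th:negative}(ii), with $4k$ in place of $q$, gives $\E\,\Gamma^{-4k}\le C_{m,q}$. Define $P_0=1$ and
\[
P_{j+1}=\big(mFP_j-\Gamma[F,P_j]\big)\Gamma+(2j+1)P_j\,\Gamma[F,\Gamma].
\]
Each $P_j$ lies in a finite sum of chaoses, with degree and $L^2$ norm bounded in terms of $m$ and $j$. We use the identity $\E\,\Gamma[F,H]=m\,\E[FH]$ with $H=e^{itF}P_j(\Gamma+\eta)^{-2j-1}$, and let $\eta\to0$. For $j<k$ this gives
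\[
it\,\E\big[e^{itF}P_j\Gamma^{-2j}\big]=\E\big[e^{itF}P_{j+1}\Gamma^{-2j-2}\big].
\]
Hence $|t|^k|\phi(t)|\le\|P_k\|_2\,(\E\,\Gamma^{-4k})^{1/2}\le C_{m,q}$. Fourier inversion finishes the proof.
\end{proof}

\section{Multilinear forms}\label{s:multi}

\subsection{The tilted measure}
Let $\Psi$ be a vector-valued multilinear map of $r\ge1$ blocks over $\R$ or $\C$, and let $V=|\Psi|^2$. Let $\gamma$ be the law of the standard Gaussian blocks $G=(G_1,\dots,G_r)$. Assume $\E V(G)=1$, and set $\delta=\Var V(G)>0$. Put $\theta=2$ in the real case and $\theta=1$ in the complex case. Then $\gamma$ has density proportional to $e^{-|x|^2/\theta}$, and $\Var(G_k^*RG_k)=\theta\tr R^2$ for every self-adjoint matrix $R$ over the field. For $\beta>0$ define
\[
\mathcal L(\beta)=\E e^{-\beta V(G)},\qquad\mu=\frac{e^{-\beta V}\gamma}{\mathcal L(\beta)},\qquad v=v(\beta)=\E_\mu V=-(\log\mathcal L)'(\beta).
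\]

For each $k$ we have $V(x)=x_k^*V_kx_k$, where $V_k\ge0$ depends only on the other blocks. Under $\mu$, given the other blocks, $x_k$ is thus centred Gaussian with covariance $C_k=(I+\theta\beta V_k)^{-1}\le I$. Set
\[
Q_k=Q_k(x_{<k})=\E_\mu[I-C_k\mid x_{<k}],\qquad\mathcal D=\sum_{k=1}^r\E_\mu\tr Q_k^2.
\]

\begin{lemma}\label{l:D}
We have $\mathcal D\le\theta r\beta v$ and $\mathcal D\le2\theta\beta(1-v)$.
\end{lemma}

\begin{proof}
Since $0\le Q_k\le I$ and $I-C_k=\theta\beta V_kC_k$,
\[
\E_\mu\tr Q_k^2\le\E_\mu\tr(I-C_k)=\theta\beta\,\E_\mu[x_k^*V_kx_k]=\theta\beta v.
\]
For the second bound, the conditional law of $x_k$ given $x_{<k}$ has second moment matrix $I-Q_k$. Gaussian laws maximize entropy at given covariance. So the relative entropy of this law with respect to the standard Gaussian is at least
\[
\theta^{-1}\big(-\tr Q_k-\log\det(I-Q_k)\big)\ge\frac1{2\theta}\tr Q_k^2.
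\]
By the chain rule, $\mathcal D\le2\theta\,\Ent(\mu\,|\,\gamma)$. Finally $\Ent(\mu\,|\,\gamma)=-\beta v-\log\mathcal L(\beta)\le\beta(1-v)$, by Jensen's inequality.
\end{proof}

\subsection{Coupling by contractions}

\begin{lemma}\label{l:hybrid}
We have $0\le1-v\le4\sqrt{\delta\mathcal D/\theta}$.
\end{lemma}

\begin{proof}
We couple $G\sim\gamma$ and $Y\sim\mu$ one block at a time. At step $k$, given all previous draws, draw a matrix $A_k$ with the law of $C_k^{1/2}$ under $\mu(\,\cdot\mid x_{<k}=Y_{<k})$. Then draw $G_k$ independently of everything so far, and set $Y_k=A_kG_k$. Given the previous steps, $Y_k$ has the $\mu$-conditional law of $x_k$. So $Y\sim\mu$.

Let $U_k=\Psi(Y_1,\dots,Y_k,G_{k+1},\dots,G_r)$, so that $\E|U_0|^2=1$ and $\E|U_r|^2=v$. Consider the random linear maps $M_k=\Psi(G_{<k},\cdot\,,G_{>k})$ and $N_k=\Psi(Y_{<k},\cdot\,,G_{>k})$. Then
\[
U_0=M_kG_k,\qquad U_{k-1}=N_kG_k,\qquad U_k=N_kA_kG_k,
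\]
and $G_k$ is independent of $(M_k,N_k,A_k)$. Put
\[
a_k=\E\tr\big(M_k(I-A_k^2)M_k^*\big),\qquad b_k=\E\tr\big(N_k(I-A_k^2)N_k^*\big)=\E|U_{k-1}|^2-\E|U_k|^2.
\]
In particular $1-v=\sum_kb_k\ge0$. As $0\le I-A_k\le I-A_k^2$, the Cauchy--Schwarz inequality gives
\[
\big|\E[U_0^*(U_{k-1}-U_k)]\big|=\big|\E\tr\big(N_k(I-A_k)M_k^*\big)\big|\le\sqrt{a_kb_k}.
\]
Sum over $k$, and write $a=\sum_ka_k$. We get
\[
\frac{1-v}2\le1-\sqrt v\le\big|1-\E[U_0^*U_r]\big|\le\sqrt{a(1-v)},
\]
that is, $1-v\le4a$.

To bound $a$, let $R_k=\E[M_k^*M_k\mid G_{<k}]$. The blocks $G_{>k}$ are independent of $(G_{<k},A_k)$. The conditional mean of $I-A_k^2$ given the first $k-1$ steps is $Q_k(Y_{<k})$. Hence $a_k=\E\tr(R_kQ_k(Y_{<k}))$. On the other hand, $\E[V(G)\mid G_{\le k}]=G_k^*R_kG_k$. Summing the variances of the increments of this martingale gives $\delta=\theta\sum_k\E\tr R_k^2$. By the Cauchy--Schwarz inequality, $a\le\sqrt{\delta\mathcal D/\theta}$.
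\end{proof}

\subsection{Proof of Theorem~\ref{th:multi}}
Write $F$ as a linear function of its last block, with coefficient vector $\Psi$, so that $r=m-1$. In the real case $\phi(t)=\mathcal L(t^2/2)$ and $\kappa=3\delta$. In the complex case $\phi(t)=\mathcal L(|t|^2)$ and $\kappa=2\delta$. Lemmas~\ref{l:D} and~\ref{l:hybrid} give
\begin{equation}\label{e:two}
(1-v)^2\le16\,r\delta\beta v,\qquad1-v\le32\,\delta\beta.
\end{equation}
We claim that
\begin{equation}\label{e:v}
v(\beta)\ge\frac1{2(1+a\beta)}\qquad(\beta>0),
\end{equation}
for every $a\ge8r\delta$ in the real case and every $a\ge64\delta$ in the complex case.

In the real case this follows from the first bound in \eqref{e:two}, since $(1-v)^2\ge1-2v$. In the complex case, the second bound gives $v\ge1/2$ for $\beta\le\beta_0:=1/(64\delta)$. By Proposition~\ref{p:concave}(ii), $\beta v(\beta)$ is nondecreasing. So $v\ge\beta_0/(2\beta)$ for $\beta\ge\beta_0$, which proves the claim.

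Integrating \eqref{e:v} yields
\begin{equation}\label{e:L}
\mathcal L(\beta)\le(1+a\beta)^{-1/(2a)}.
\end{equation}
The choices $a=4m\kappa$ and $a=32\kappa$ give the two bounds on $\phi$.

For the rate, integrating the second bound in \eqref{e:two} gives $e^{-\beta}\le\mathcal L(\beta)\le e^{-\beta+16\delta\beta^2}$. This is an analogue of Janson's inequality \cite{Ja}. Treating $\beta\le\beta_0$ and $\beta>\beta_0$ separately, we find
\[
0\le\mathcal L(\beta)-e^{-\beta}\le16\,\delta\beta^2e^{-3\beta/4}+64\,\delta\beta\,\mathcal L(\beta).
\]
If $c_q$ is small enough, \eqref{e:L} holds with $a=1/(2q+6)$. Then the right-hand side is at most $C_q\,\delta\,(1+\beta)^{-q-2}$. Fourier inversion, in dimension one or two, completes the proof.\qed

\section{Convergence in law is not enough}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
Let $\mathcal C$ be the weak closure of the set of laws of elements of $\bigcup_{m\ge1}\W_m$. We show that $\mathcal C$ contains $\eta\delta_0+(1-\eta)\mathcal N(0,1)$ for every $\eta\in(0,1)$.

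Let $u_j=H_{2j}/H_{2j}(0)$. The function $g(y)=e^{-y^2/4}u_{j-k}(y)$ solves
\[
g''+2jg=\big(y^2/4-1/2+2k\big)g,\qquad g(0)=1,\quad g'(0)=0.
\]
By Duhamel's formula and Gronwall's lemma, for each fixed $k$,
\[
u_{j-k}(y)-e^{y^2/4}\cos(\sqrt{2j}\,y)\xrightarrow[j\to\infty]{}0\qquad\text{locally uniformly.}
\]

Let $P=\sum_kc_kH_{2k}$ be an even polynomial, and let $Y_0,Y_1,\dots$ be independent standard Gaussian variables. For $b>0$ and $j$ large,
\[
\sum_kc_kH_{2k}(Y_0)\,\frac1b\sum_{i=1}^Nu_{j-k}(Y_i)\ \in\ \W_{2j}.
\]
By the Riemann--Lebesgue lemma, this converges in law as $j\to\infty$ to $P(Y_0)\,b^{-1}\sum_{i\le N}\xi_i$. Here $\xi_i=e^{Y_i^2/4}\cos\Theta_i$, and the $\Theta_i$ are independent uniform angles, independent of the $Y_i$.

The variable $\xi_1$ is symmetric. A direct computation gives $\E[\xi_1^2\mathbf 1_{|\xi_1|\le R}]\sim c\sqrt{\log R}$, which is slowly varying. So $\xi_1$ lies in the domain of attraction of the normal law \cite[Ch.~XVII, \S5]{Fe}. Letting $N\to\infty$ with suitable $b=b_N$, we see that $\mathcal C$ contains the law of $P(Y_0)Y_1$. Even polynomials approximate $\mathbf 1_{\{|y|>a\}}$ in Gaussian $L^2$ norm, and the claim follows.

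Take $\eta=1/n$ with $n\ge2$. By the portmanteau theorem, we can choose $F_n\in\W_{m_n}$ within Prokhorov distance $1/n$ of $\eta\delta_0+(1-\eta)\mathcal N(0,1)$, and such that
\[
\Prob\big[|F_n|<e^{-n^2}\big]\ge\frac1{2n}.
\]
Then $F_n\to\mathcal N(0,1)$ in law, while the essential supremum of its density is at least $e^{n^2}/(4n)$. The interval $(-e^{-n^2},e^{-n^2})$ has Gaussian measure at most $e^{-n^2}$. So the relative entropy of $F_n$ is at least $n/2-\log2$.
\end{proof}

\end{document}
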